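\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,enumitem,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title[Equivariant Floer cohomology via normal twisting]
{Equivariant Lagrangian Floer cohomology via normal twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove equivariant transversality for every pair of exact Lagrangian
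submanifolds invariant under a finite symplectic group action: after a
$C^0$-small equivariant Hamiltonian isotopy, all Floer strips are regular for an
invariant time-dependent almost complex structure. Nothing is assumed about the
normal bundles of the fixed loci. Equivariant Lagrangian Floer cohomology is
therefore computed by an ordinary Floer complex with a strict group action.
Examples show that the isotopy is needed and that weak exactness is not enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a pair of Lagrangians, a holomorphic strip in the
fixed locus of some $g\in G$ may fail to be regular for every invariant almost
complex structure. Khovanov and Seidel \cite{KS} showed, for involutions, that
these are the only troublesome strips. Seidel and Smith \cite{SS} made them
regular by an equivariant isotopy, provided the fixed locus has a stable normal
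trivialization. Bao, Lawson and Mak \cite{BLM} recently did the same for cyclic
groups of odd prime order under an analogous hypothesis. In the absence of such a
hypothesis, the known constructions of equivariant Floer cohomology go around the
problem. They use homotopy coherent families \cite{HLS1,HLS2}, the Borel
construction \cite{Ca}, averaging in characteristic zero \cite{CH}, or Kuranishi
structures \cite{BH}.

We show here that for exact Lagrangians the problem can always be solved
directly, for every finite group and for moduli spaces of all dimensions.

\medskip
Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension
$2n$, the finite group $G$ acts on it symplectically, and $L_0,L_1$ are compact
invariant Lagrangians. We allow $M$ to have contact type boundary. In that case,
near $\bdry M$, the $L_i$ are disjoint cylinders over (possibly empty)
Legendrians, all Hamiltonians vanish, and all almost complex structures are of
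contact type as in \cite[Condition (J)]{BH}. The maximum principle then keeps
strips away from $\bdry M$.

A {\em Floer datum} is a pair $v=(H,J)$, where $H_t$ is a Hamiltonian and $J_t$
is an $\omega$-compatible almost complex structure, $t\in[0,1]$. Define $X_H$ by
$\omega(X_H,\cdot)=-dH_t$. A {\em chord} is a flow line $\gamma:[0,1]\to M$ of
$X_H$ from $L_0$ to $L_1$. A {\em strip} is a map $u$ from $S=\R\times[0,1]$ to
$M$ that satisfies
\begin{equation}\label{eqn: floer}
\bdry_su+J_t(u)(\bdry_tu-X_H(u))=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1,
\end{equation}
and converges to chords $\gamma_\pm$ as $s\to\pm\infty$. The datum is
{\em regular} if every chord is nondegenerate and the linearization $D_u$ of
\eqref{eqn: floer} is surjective for every strip $u$. It is {\em invariant} if
$G$ preserves every $H_t$ and $J_t$. If $\phi^t$ is the flow of $H$, the
substitution $u\mapsto(\phi^t)^{-1}\circ u$ turns an invariant regular datum into
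one with zero Hamiltonian for the pair $(L_0,(\phi^1)^{-1}L_1)$.

For transverse $L_0$ and $L_1$, we ask for exactness only along the fixed loci:
\begin{enumerate}[label=\textbf{(E)}]
\item\label{E} There is a function $a:L_0\cap L_1\to\R$ with the following
property. Let $w:[0,1]^2\to M$ be smooth, with $w(s,i)\in L_i$, $w(0,t)=q$ and
$w(1,t)=p$. If the image of $w$ is fixed pointwise by some $g\in G$ that acts
nontrivially on $M$, then $\int w^*\omega=a(p)-a(q)$.
\end{enumerate}
The standing assumption of \cite{BH} is weak exactness:
\begin{enumerate}[label=\textbf{(S)}]
\item\label{S} Spheres in $M$, and disks with boundary on $L_0$ or on $L_1$, have
zero area.
\end{enumerate}

\begin{example}\label{ex: E}
Condition \ref{E} holds in each of the following cases.
\begin{enumerate}
\item $\omega=d\vartheta$ and $\vartheta|_{L_i}=df_i$. Take $a=f_0-f_1$.
\item \ref{S} holds and $L_1$ is the graph of $df$ in a Weinstein neighborhood of
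$L_0$. Sliding the $L_1$-boundary of $w$ to $L_0$ produces a disk, so
$a=\pm f$ works.
\item \ref{S} holds and $\pi_1(L_0)\to\pi_1(M)$ has finite image. An iterate of
any annulus from $L_0$ to $L_1$ can be capped off to a disk, so all such annuli
have zero area.
\end{enumerate}
\end{example}

Our main result is the following.

\begin{thm}[Equivariant transversality]\label{thm: main}
Let $L_0$ and $L_1$ be transverse and satisfy \ref{E}. For every neighborhood $U$
of $L_0\cap L_1$ and every $\varepsilon>0$ there is an invariant regular Floer
datum $(H,J)$ such that each $H_t$ is supported in $U$ and
$\|H_t\|_{C^1}<\varepsilon$.
\end{thm}

To define Floer cohomology we use the following weakening of \ref{S}, which also
covers monotone Lagrangians of minimal Maslov number at least $3$:
\begin{enumerate}[label=\textbf{(S$'$)}]
\item\label{S'} Every disk of positive area with boundary on $L_0$ or on $L_1$
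has Maslov index at least $3$.
\end{enumerate}
Let $\Bbbk$ be $\Z$ or $\F_2$, and let $R$ be the Novikov ring of series
$\sum c_jT^{e_j}$ with $c_j\in\Bbbk$, $e_j\in\R$ and $e_j\to\infty$. Unlike
\cite{BH} we allow negative exponents, since Hamiltonian invariance requires this
even for the trivial group. If $\Bbbk=\Z$ we also assume:
\begin{enumerate}[label=\textbf{(O)}]
\item\label{O} The pair $(L_0,L_1)$ is oriented and relatively spin, and $G$
preserves the orientations and acts on the orientation lines of chords as in
Section~\ref{subsection: orientations}.
\end{enumerate}

A regular datum $v$ has a Floer complex $CF(v)$, which is a free $R$-module with
one generator for each chord. If $v$ is invariant, $G$ acts on $CF(v)$ by signed
permutations. For a complex $C$ of $R[G]$-modules put
$$H_G^\bullet(C)=H^\bullet(\op{Hom}_{R[G]}(P_\bullet,C)),$$
where $P_\bullet$ is a projective resolution of $R$ and the total complex is
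formed with products. The {\em usual definition} of equivariant Floer cohomology
is $H_G^\bullet(CF(v))$.

\begin{thm}[Equivariant Lagrangian Floer cohomology]\label{thm: HF}
Assume \ref{S'}, and also \ref{O} if $\Bbbk=\Z$. There is a canonical complex
$\CF(L_0,L_1)$ of $R[G]$-modules with the following properties.
\begin{enumerate}
\item Its isomorphism class, and hence
$HF_G^\bullet(L_0,L_1):=H_G^\bullet(\CF(L_0,L_1))$, is unchanged by equivariant
Hamiltonian isotopies of $L_0$ and $L_1$.
\item For each invariant regular datum $v$ there is an $R[G]$-linear
quasi-isomorphism $\CF(L_0,L_1)\to CF(v)$.
\item If $L_0\pitchfork L_1$ and \ref{E} holds, then the usual definition can
always be made, after an arbitrarily $C^0$-small equivariant Hamiltonian isotopy
of $L_1$, and it gives $HF_G^\bullet(L_0,L_1)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) contain the statement of the main theorem of Bao and Honda
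\cite[Theorem 1.0.3]{BH}, with $T$ inverted, and extend it from \ref{S} to
\ref{S'}. We prove them by the method of Hendricks, Lipshitz and Sarkar
\cite{HLS1,HLS2}, who assume that area and Maslov index vanish on all loops of
paths; Cazassus \cite{Ca} treats the monotone case over $\F_2$. The substantial
improvement is (3). In \cite{BH} the existence of an invariant regular $J$ is a
hypothesis, and under \ref{E} it becomes a conclusion, with $J$ depending on $t$
as in \cite{KS,SS}.

The isotopy cannot be omitted from Theorem~\ref{thm: main}, and \ref{E} cannot be
weakened to \ref{S}.

\begin{thm}[Sharpness]\label{thm: sharp}
There are examples of each of the following.
\begin{enumerate}
\item A transverse pair satisfying \ref{S}, \ref{O} and \ref{E} for which
$\CF(L_0,L_1)$ is not quasi-isomorphic over $R[G]$ to any complex with basis
$L_0\cap L_1$ and action $g[p]=\pm[gp]$.
\item A transverse pair in a Liouville domain, satisfying \ref{S}, and a
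neighborhood $U$ of $L_0\cap L_1$, such that no invariant regular datum has $H$
supported in $U$.
\item A monotone pair satisfying \ref{S'} that has no invariant regular datum at
all.
\end{enumerate}
\end{thm}

The complex constructed in \cite{BH} has the form excluded by (1), and in our
example it does not give an invariant; see Remark~\ref{rmk: BH}. For this reason
we use no results from that paper. We do not know whether \ref{S} alone
guarantees an invariant regular datum when $H$ is allowed to be large.

The Hamiltonian in Theorem~\ref{thm: main} is $C^1$-small but $C^2$-large. Near
$p\in L_0\cap L_1$ it rotates the directions normal to all the fixed loci through
an angle $\lambda_p$ that grows rapidly with $a(p)$. A weighted Bochner formula
then kills the normal cokernel of every strip. The rotation plays the role of the
obstruction bundles of \cite{BH}, which are spanned by asymptotic eigenfunctions.
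Changing the normal Hessian at the price of new generators is a known device in
equivariant Morse theory \cite{Ma,HHM,BL}. There it suffices to make that Hessian
definite, a notion with no meaning in Floer theory; see \cite{Re} for a
discussion of the difficulty.

Section~\ref{section: data} constructs the Hamiltonian, and
Section~\ref{section: transversality} proves Theorem~\ref{thm: main}.
Theorems~\ref{thm: HF} and \ref{thm: sharp} are proved in
Sections~\ref{section: HF} and \ref{section: examples}.

\section{Twisted Floer data}\label{section: data}

In Sections~\ref{section: data} and \ref{section: transversality} we assume
$L_0\pitchfork L_1$. For $m\in M$, let $G_m$ be the stabilizer and let
$N_m\subset T_mM$ be the sum of the nontrivial isotypic components of $G_m$. Thus
$T_mM=(T_mM)^{G_m}\oplus N_m$.

\subsection{$G$-invariant local models}

\begin{lemma}\label{lemma: models}
There are arbitrarily small disjoint neighborhoods $U_p$ of the points
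$p\in L_0\cap L_1$, with $gU_p=U_{gp}$, an invariant compatible almost complex
structure $J_*$, and an invariant connection $\nabla$ on $TM$ such that:
\begin{enumerate}
\item $U_p$ is $G_p$-equivariantly symplectomorphic to a ball about $0$ in
$\C^n$, where $G_p$ acts through $O(n)$, and $L_0,L_1$ correspond to
$\R^n,i\R^n$;
\item $J_*=i$ and $\nabla=d$ in these charts;
\item $\nabla$ is unitary for $(\omega,J_*)$, and $TL_i$ is parallel along $L_i$
for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linearize the $G_p$-action on $L_0$ at $p$ and apply the equivariant Weinstein
theorem. This gives coordinates $x+iy$ with $L_0=\{y=0\}$. By transversality,
$L_1=\{x=\op{grad}f(y)\}$ near $0$ for an invariant function $f$ with $df(0)=0$.
The equivariant symplectomorphism $(x,y)\mapsto(x-\op{grad}f(y),y)$ now gives
(1). We use one chart for each orbit together with its translates.

Choose an invariant metric that is standard on slightly larger charts and of
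contact type near $\bdry M$. Polar decomposition gives $J_*$. On the larger charts
take the trivial connection. Cover the rest of $M$ by open sets that miss every
$U_p$, meet at most one $L_i$, and carry a unitary frame whose real span along
$L_i$ is $TL_i$. On each of them take the connection for which the frame is
parallel. Condition (3) is convex, so we may patch by a partition of unity and
average over $G$.
\end{proof}

We fix these choices and measure all norms with $\omega(\cdot,J_*\cdot)$. Let
$\mathcal Y$ be the Fr\'echet space of smooth invariant $t$-dependent
endomorphisms $Y$ of $TM$ that are symmetric, anticommute with $J_*$, vanish on a
fixed thin collar of $\bdry M$, and satisfy $Y_t|_{N_m}=0$ for all $m$. For
$Y\in\mathcal Y$, the almost complex structure $J^Y=J_*e^Y$ is invariant and
compatible, and
\begin{equation}\label{eqn: J normal}
J^Y_t=J_*\quad\text{on }N_m\text{ for all }m\in M.
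\end{equation}

\subsection{Normally flat functions}

Let a finite group $\Gamma$ act orthogonally on a Euclidean space $V$. For
$z\in V$, let $P_z$ be the orthogonal projection onto $V^{\Gamma_z}$.

\begin{defn}
A function $f$ is {\em normally flat} at $z$ if $f=f\circ P_z$ near $z$.
\end{defn}

In that case $\op{Hess}f(z)$ annihilates $\ker P_z$. A smooth function of
finitely many normally flat functions is normally flat.

\begin{lemma}\label{lemma: flat}
Let $B\subset V$ be a closed ball about $0$. The function $\frac12|z|^2$ is a
$C^1(B)$-limit of smooth invariant functions that are normally flat at every
point of $B$.
\end{lemma}

\begin{proof}
The subspaces $V^K$, $K\subset\Gamma$, form a finite invariant family that is
closed under intersection, and $V^{\Gamma_z}$ is the smallest member containing
$z$. Let $\Sigma_d$ be the union of the members of dimension at most $d$, with
$\Sigma_{-1}=\varnothing$. Suppose $f$ is invariant and normally flat on
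$B\cap\Sigma_{d-1}$. We make it normally flat on $B\cap\Sigma_d$ by an
arbitrarily $C^1(B)$-small invariant change. The lemma then follows by induction.

Let $W$ run over the members of dimension $d$. Let $P_W$ be the orthogonal
projection onto $W$, and set $h_W=f-f\circ P_W$. Along $W$ the gradient of $f$ is
tangent to $W$, by invariance, so $h_W$ and $dh_W$ vanish on $W$. Moreover $h_W$
vanishes near each $z\in B\cap W\cap\Sigma_{d-1}$, because for $y$ near $z$
$$f(P_Wy)=f(P_zP_Wy)=f(P_zy)=f(y).$$
Choose a smooth $\chi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, and
put
$$f'=f-\sum_W\chi_Wh_W,\qquad \chi_W(y)=\chi(\delta^{-2}|y-P_Wy|^2).$$
Then $f'$ is invariant and $\|f'-f\|_{C^1(B)}=O(\delta)$.

The compact set $Z_W=B\cap(\Sigma_{d-1}\cup\bigcup_{W'\neq W}W')$ meets $W$ only
in $\Sigma_{d-1}$. Hence, for small $\delta$, the product $\chi_Wh_W$ vanishes
near $Z_W$. It follows that $f'=f$ near $B\cap\Sigma_{d-1}$. Near a point $z$ of
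$(B\cap W)\setminus\Sigma_{d-1}$ we have $f'=f\circ P_W$ and $P_W=P_z$. So $f'$
is normally flat on $B\cap\Sigma_d$.
\end{proof}

Composing such an approximation with a cutoff function on $\R$ gives
{\em normally flat bump functions}. These are invariant, normally flat
everywhere, equal to $1$ near $0$, and supported in a prescribed ball. Applying
this to $\Gamma_z$ and translating by $z$ gives such functions centered at any
point $z$.

\subsection{The twisting Hamiltonian}

\begin{prop}\label{prop: H}
Let $\lambda_p\in\pi\Z$, $p\in L_0\cap L_1$, be numbers with
$\lambda_{gp}=\lambda_p$, and let $\varepsilon>0$. There are an invariant
Hamiltonian $H$ and a smooth function $\lambda:M\to\R$, both supported in
$\bigcup U_p$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\|H_t\|_{C^1}<\varepsilon$ for all $t$;
\item\label{H2} $\op{Hess}H_t(m)\xi=\lambda(m)\xi$ for all $m\in\bigcup U_p$ and
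$\xi\in N_m$;
\item\label{H3} every chord is nondegenerate and lies in some $U_p$, and
$\lambda=\lambda_p$ near it.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.} For one point $p$ in each orbit, apply the previous subsection to
the action of $G_p$ on $\C^n$. Fix a normally flat bump function $\beta_p$ that
is supported in $U_p$ and equals $1$ on a smaller ball $U_p'$. Then choose $f_p$
as in Lemma~\ref{lemma: flat}. On $U_p$ set
$$\lambda=\lambda_p\beta_p,\qquad
H^0=\lambda\cdot\big(\tfrac12|z|^2-f_p\big),$$
and extend invariantly. Near any $m\in U_p$,
$$H^0(y)=H^0(P_my)+\tfrac12\lambda(P_my)\,|y-P_my|^2,$$
which gives \ref{H2}. Since $\lambda$ was fixed before $f_p$, we can make $H^0$
as $C^1$-small as we please. The chords of a sufficiently $C^1$-small Hamiltonian
are short, so they lie in $\bigcup U_p'$. It remains to make them nondegenerate.

\step{Step 2.} Let $\mathcal H$ be the Fr\'echet space of invariant Hamiltonians
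$h$ that are supported in $\bigcup\overline{U_p'}$ and satisfy
$\op{Hess}h_t(m)|_{N_m}=0$ for all $m$. For small $h\in\mathcal H$, the
Hamiltonian $H=H^0+h$ has all the properties just verified.

The stabilizer $K$ of $\gamma(t)$ is constant along a chord
$\gamma\subset U_p'$. By \ref{H2}, the linearized flow on $N_{\gamma(t)}$ is
multiplication by $e^{i\lambda_pt}$, which is $\pm1$ at $t=1$. So $\gamma$ is
nondegenerate in the normal directions. It is therefore enough to make it
nondegenerate in the symplectic submanifold $M_K=\{m\mid G_m=K\}$.

Consider the map $(h,m)\mapsto\phi^1_{H^0+h}(m)\in M_K$, where
$m\in L_0\cap M_K$. We claim that it is a submersion at every pair $(h,\gamma(0))$
with $\gamma$ a chord. Fix $t_0\in(0,1)$ and a $K$-invariant linear function
$\ell$ on $\C^n$. Let $\beta$ be a normally flat bump function with small support
centered at $\gamma(t_0)$, and let $\tau(t)$ be a bump function of integral $1$
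concentrated near $t_0$. The sum of the $G/K$-translates of $\tau\beta\ell$ lies
in $\mathcal H$. As $\tau$ concentrates, the corresponding variation of the
endpoint tends to the image of $X_\ell$ under the linearized flow from time $t_0$
to time $1$. These vectors span $T_{\gamma(1)}M_K$, which proves the claim.

Now apply the Sard--Smale theorem, for each $K$, in a separable Banach space that
is continuously and densely included in $\mathcal H$.
\end{proof}

\section{Equivariant transversality}\label{section: transversality}

Let $u$ be a strip for an invariant datum, and let $K=\{g\in G\mid g\circ u=u\}$
be its stabilizer. Write $u^*TM=(u^*TM)^K\oplus N$, where $N$ is the sum of the
nontrivial isotypic components of $K$. Since $D_u$ commutes with $K$, it splits
into a {\em tangential} and a {\em normal} operator:
$$D_u=D_u^K\oplus D_u^N.$$
We make $D_u^N$ surjective by the choice of $H$, and $D_u^K$ surjective by the
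choice of $J$. Surjectivity does not depend on the Sobolev completion used.

\subsection{A vanishing theorem}

Let $N\to S$ be a Hermitian vector bundle with a unitary connection $\nabla$ and
curvature $\Omega=[\nabla_s,\nabla_t]$. Let $F_0,F_1$ be parallel Lagrangian
subbundles over the two components of $\bdry S$. Assume that for $|s|\gg0$ the
data $(N,\nabla,F_0,F_1)$ are isomorphic to $(\C^r,d,\R^r,i\R^r)$. Let
$\lambda:S\to\R$ be smooth and equal to $\lambda_\pm\in\pi\Z$ for $\pm s\gg0$,
and let $B$ be a smooth real-linear endomorphism of $N$. We write $W^{1,2}_F$ for
the space of $W^{1,2}$ sections with boundary values in $F_0,F_1$.

\begin{prop}\label{prop: vanishing}
Let $\rho\geq|\Omega|+|B|^2$ be a smooth function on $S$ that decays
exponentially, together with its derivatives. If
\begin{equation}\label{eqn: criterion}
\int_S\rho<\lambda_+-\lambda_-+\pi,
\end{equation}
then $D=\nabla_s+i\nabla_t+\lambda+B:W^{1,2}_F\to L^2$ is surjective.
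\end{prop}

The proof is a weighted estimate of Bochner--Kodaira--H\"ormander type
\cite{Ho}.

\begin{proof}
{\em Step 1: Decay.} The asymptotic operators $i\bdry_t+\lambda_\pm$ have
spectrum $\frac\pi2+\pi\Z$, so $D$ is Fredholm. Its cokernel consists of the
$\eta\in W^{1,2}_F$ with
$$D^*\eta=-\nabla_s\eta+i\nabla_t\eta+\lambda\eta+B^*\eta=0.$$
For $0\leq\delta<\frac\pi2$, the operator $D^*$ is Fredholm on the spaces with
weight $e^{\delta|s|}$, and its index does not depend on $\delta$. As $\delta$
increases, the kernel can only shrink and the cokernel can only grow, so both are
constant. Hence $e^{\delta|s|}\eta\in W^{1,2}$ for every $\delta<\frac\pi2$.

\step{Step 2: The weight.} Put $h=\rho-\bdry_s\lambda$ and
$\kappa=\frac12\int_Sh$. By \eqref{eqn: criterion}, $\kappa<\frac\pi2$. We
construct a smooth function $\varphi$ with bounded first and second derivatives
such that
\begin{equation}\label{eqn: weight}
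(\bdry_s^2+\bdry_t^2)\varphi=h,\qquad \bdry_t\varphi|_{\bdry S}=0,\qquad
\varphi\leq\kappa|s|+\text{const}.
\end{equation}
Let $\bar h(s)=\int_0^1h(s,t)\,dt$, and solve $\varphi_1''(s)=\bar h(s)$ with
$\varphi_1'(\pm\infty)=\pm\kappa$. On functions whose $t$-average is zero, the
Dirichlet form is coercive by the Poincar\'e inequality in $t$. So the Neumann
problem with right-hand side $h-\bar h$ has a solution $\varphi_2\in W^{1,2}$. By
elliptic regularity $\varphi_2\in W^{k,2}$ for all $k$, so it is bounded with all
its derivatives. Take $\varphi=\varphi_1+\varphi_2$.

\step{Step 3: The estimate.} By Step 1 and \eqref{eqn: weight}, the section
$\zeta=e^\varphi\eta$ lies in $W^{1,2}_F$. Define a new unitary connection by
$$\nabla'_s=\nabla_s+i\bdry_t\varphi,\qquad
\nabla'_t=\nabla_t-i(\lambda+\bdry_s\varphi).$$
The equation $D^*\eta=0$ becomes $-\nabla'_s\zeta+i\nabla'_t\zeta=-B^*\zeta$. By
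\eqref{eqn: weight}, $F_0$ and $F_1$ are $\nabla'$-parallel, and the curvature
$\Omega'$ of $\nabla'$ satisfies
$$i\Omega'=i\Omega+\bdry_s\lambda+h=i\Omega+\rho.$$
With $\langle\cdot,\cdot\rangle$ the real inner product, we have
$$\bdry_s\langle\zeta,i\nabla'_t\zeta\rangle
-\bdry_t\langle\zeta,i\nabla'_s\zeta\rangle
=2\langle\nabla'_s\zeta,i\nabla'_t\zeta\rangle
+\langle\zeta,i\Omega'\zeta\rangle .$$
The left-hand side integrates to zero, because along $\bdry S$ both $\zeta$ and
$\nabla'_s\zeta$ lie in the same Lagrangian subspace. Therefore
$$\int_S|B^*\zeta|^2=\int_S|-\nabla'_s\zeta+i\nabla'_t\zeta|^2
=\int_S\Big(|\nabla'_s\zeta|^2+|\nabla'_t\zeta|^2
+\langle\zeta,(i\Omega+\rho)\zeta\rangle\Big).$$
Since $\rho\geq|\Omega|+|B|^2$, this forces $\nabla'\zeta=0$. Then $|\zeta|$ is
constant and square integrable, so $\eta=0$.
\end{proof}

\subsection{The normal operator}

The energy of a strip is
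\begin{equation}\label{eqn: energy}
E(u)=\int_S\omega(\bdry_su,J_t\bdry_su)
=\int_Su^*\omega+\int_0^1\big(H_t(\gamma_-)-H_t(\gamma_+)\big)\,dt .
\end{equation}

\begin{prop}\label{prop: normal}
There is a constant $C_0>0$, depending only on the choices in
Lemma~\ref{lemma: models}, with the following property. Let $H$ be as in
Proposition~\ref{prop: H}, and let $Y\in\mathcal Y$ have $\|Y\|_{C^1}\leq1$. If
$u$ is a strip for $(H,J^Y)$ with $\gamma_-\subset U_q$, $\gamma_+\subset U_p$
and
$$C_0E(u)<\lambda_p-\lambda_q+\pi,$$
then $D_u^N$ is surjective.
\end{prop}

It is essential that $C_0$ does not depend on $H$ or on the numbers $\lambda_p$.

\begin{proof}
Write $J=J^Y$ and let $\Theta$ be the torsion of $\nabla$. Linearizing
\eqref{eqn: floer} and using $\bdry_tu-X_H=J_t\bdry_su$, we get
\begin{gather*}
D_u\xi=\nabla_s\xi+J_t\nabla_t\xi-J_t\nabla_\xi X_H+B\xi,\\
B\xi=\Theta(\xi,\bdry_su)+J_t\Theta(\xi,\bdry_tu)+(\nabla_\xi J_t)J_t\bdry_su .
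\end{gather*}
Each term is $K$-equivariant and so preserves $N$. The fiber of $N$ at $(s,t)$ is
contained in $N_{u(s,t)}$, because $K\subset G_{u(s,t)}$. Thus $J_t=J_*$ on $N$
by \eqref{eqn: J normal}. In the charts $X_H=i\op{grad}H_t$, so \ref{H2} gives
$-J_t\nabla_\xi X_H=\lambda(u)\xi$ for $\xi\in N$. Outside the charts both sides
of this identity vanish. Hence
$$D_u^N=\nabla_s+i\nabla_t+\lambda\circ u+B .$$
By Lemma~\ref{lemma: models} and \ref{H3}, this operator has the form required in
Proposition~\ref{prop: vanishing}, with $F_i=N\cap u^*TL_i$,
$\lambda_+=\lambda_p$ and $\lambda_-=\lambda_q$.

On $\bigcup U_p$ the torsion and curvature of $\nabla$ vanish. Outside this set
$X_H=0$, so $\bdry_tu=J_t\bdry_su$. Consequently, at every point of $S$,
$$|\Omega|+|B|^2\leq\rho:=C_0\,\omega(\bdry_su,J_t\bdry_su),$$
where $C_0$ depends only on $J_*$, $\nabla$ and the bound on $Y$. The function
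$\rho$ decays exponentially with its derivatives because the chords are
nondegenerate, and $\int_S\rho=C_0E(u)$. Apply
Proposition~\ref{prop: vanishing}.
\end{proof}

\subsection{The tangential operator}

This subsection adapts the arguments of \cite{FHS} and
\cite[Proposition 5.13]{KS} to an arbitrary finite group. We use the following
consequences of the Carleman similarity principle \cite{FHS} in the interior of
$S$. A nonzero solution of $D_u\xi=0$, or of the adjoint equation, has isolated
zeros. Two solutions of \eqref{eqn: floer} that agree on an open set are equal.

Call $u$ {\em stationary} if $\bdry_su\equiv0$. In that case $D_u$ is invertible
as soon as the chord is nondegenerate.

\begin{lemma}\label{lemma: injective}
Let $u$ be a nonstationary strip for an invariant datum, with stabilizer $K$. The
points $(s,t)$ satisfying the following conditions are dense in $S$:
\begin{enumerate}[label=(\alph*)]
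\item $\bdry_su(s,t)\neq0$;
\item $u(s,t)\neq g\gamma_\pm(t)$ for all $g\in G$;
\item if $u(s,t)=gu(s',t)$, then $s'=s$ and $g\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_u\bdry_su=0$, the section $\bdry_su$ has countably many interior zeros.
Discard $\bdry S$ and the lines $\R\times\{t\}$ through these zeros. The set where
(b) fails is closed, and it has empty interior because $\bdry_su$ would vanish
there.

Let $g\in G$, and let $Q,Q'$ be closed rectangles with rational vertices in the
interior of $S$. Assume that $(s,t)\mapsto(t,u(s,t))$ is an embedding near $Q'$,
and that $Q\cap Q'=\varnothing$ if $g\in K$. Consider the closed set
$$A=\{(s,t)\in Q\mid u(s,t)=gu(s',t)\text{ for some }(s',t)\in Q'\}.$$
The countably many sets $A$ cover the remaining points where (c) fails. By
Baire's theorem it suffices to show that each has empty interior.

On an open disk in $A$ we would have $s'=\psi(s,t)$ with $\psi$ smooth. Both $u$
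and $gu$ solve \eqref{eqn: floer}, so
$$(\bdry_s\psi-1)\,\bdry_s(gu)+(\bdry_t\psi)\,J_t\bdry_s(gu)=0 .$$
Hence $\psi=s+c$, and $u(s,t)=gu(s+c,t)$ on all of $S$ by unique continuation.
Iterating shows that $u$ has period $|G|c$ in $s$. As $u$ is nonstationary and has
limits, $c=0$. Then $g\in K$ and $Q\cap Q'\neq\varnothing$, a contradiction.
\end{proof}

\begin{prop}\label{prop: tangential}
Let $H$ be invariant with nondegenerate chords. There are arbitrarily small
$Y\in\mathcal Y$ such that, for every strip $u$ of $(H,J^Y)$ with stabilizer $K$,
the operator $D^K_u$ is surjective.
\end{prop}

\begin{proof}
Fix $K$ and a separable Banach space that is continuously and densely included in
$\mathcal Y$. Consider the pairs $(u,Y)$, with $Y$ in this space, such that $u$
is a nonstationary strip in $M^K$ whose stabilizer is exactly $K$. The last
condition is open. By the Sard--Smale theorem it suffices to show that the
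universal linearization
$$(\xi,\hat Y)\mapsto D_u^K\xi+\hat J_t(u)(\bdry_tu-X_H),\qquad
\hat J=\tfrac{d}{d\tau}\big|_{\tau=0}J^{Y+\tau\hat Y},$$
is surjective. Its image is closed. If it is not onto, some nonzero section
$\eta$ of $(u^*TM)^K$ solves the adjoint equation and is $L^2$-orthogonal to the
second term for all $\hat Y$ in the Banach space. By density the same holds for
all $\hat Y\in\mathcal Y$.

Choose an interior point $(s_0,t_0)$ as in Lemma~\ref{lemma: injective} such that
$\eta(s_0,t_0)\neq0$ and $m=u(s_0,t_0)$ lies outside the collar. By (c),
$G_m=K$. A tangent vector to the space of compatible complex structures on
$(T_mM)^K$ can send a given nonzero vector to any prescribed vector
\cite[Lemma 3.2.2]{MS}. So by (a) there is a symmetric $J_*$-antilinear
endomorphism $Y_0$ of $(T_mM)^K$ that makes
$\langle\eta,\hat J(\bdry_tu-X_H)\rangle$ positive at $(s_0,t_0)$.

Near $m$, choose a $K$-equivariant unitary trivialization of $TM$ with fiber
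$(T_mM)^K\oplus N_m$. Multiply the constant endomorphism $Y_0\oplus0$ by a
nonnegative $K$-invariant bump function centered at $(t_0,m)$, and let $\hat Y$
be the sum of its $G/K$-translates. For $m'$ near $m$ we have $G_{m'}\subset K$,
so $N_{m'}$ lies in the second summand. Hence $\hat Y\in\mathcal Y$.

By (b) and (c), the set of $(s,t)$ with $(t,u(s,t))\in\op{supp}\hat Y$ shrinks to
$(s_0,t_0)$ as the support of the bump function shrinks. The $L^2$-pairing with
$\eta$ is then positive, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

We make the choices in the following order.

\step{Step 1: The local models.} Apply Lemma~\ref{lemma: models} with
$\bigcup U_p\subset U$. This determines $C_0$.

\step{Step 2: The angles.} The class of maps $w$ in \ref{E} is $G$-invariant, so
by averaging we may assume that $a$ is invariant. Let $a_1<\dots<a_l$ be its
values and choose an integer $k\geq C_0(a_l-a_1)/\pi$. Put $\lambda_p=\pi kj$ if
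$a(p)=a_j$. Then
\begin{equation}\label{eqn: angles}
C_0\,(a(p)-a(q))\leq\lambda_p-\lambda_q\qquad\text{whenever }a(p)\geq a(q).
\end{equation}

\step{Step 3: The Floer datum.} Let $C_1$ be $2$ plus the largest radius of the
balls $U_p$. Decrease $\varepsilon$ so that $C_0C_1\varepsilon<\pi$ and
$C_1\varepsilon<a_{j+1}-a_j$ for all $j$. Choose $H$ by
Proposition~\ref{prop: H}. Then choose $Y$ with $\|Y\|_{C^1}\leq1$ by
Proposition~\ref{prop: tangential}.

\step{Step 4: Regularity.} Let $u$ be a strip for $(H,J^Y)$ with stabilizer $K$,
and let $\gamma_-\subset U_q$ and $\gamma_+\subset U_p$. We already know that
$D_u^K$ is surjective. If $K$ acts trivially on $M$, then $N=0$ and we are done.

Otherwise, attach to $u$ the cones $(r,t)\mapsto r\gamma_\pm(t)$, $r\in[0,1]$, in
the charts. They are fixed by $K$ and have their sides on $L_0$ and $L_1$. The
result is a map to $M^K$ as in \ref{E}, up to smoothing. Since
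$|\dot\gamma_\pm|<\varepsilon$, the two cones have total area at most
$(C_1-2)\varepsilon$ in absolute value. Hence \eqref{eqn: energy} gives
$$|E(u)-(a(p)-a(q))|\leq C_1\varepsilon .$$
As $E(u)\geq0$, the choice of $\varepsilon$ forces $a(p)\geq a(q)$. By
\eqref{eqn: angles},
$$C_0E(u)\leq\lambda_p-\lambda_q+C_0C_1\varepsilon<\lambda_p-\lambda_q+\pi .$$
So $D_u^N$ is surjective by Proposition~\ref{prop: normal}. \qed

\begin{rmk}\label{rmk: restriction}
If $D_u$ is surjective, then so is its restriction to the sections fixed by any
subgroup of $K$. An invariant regular datum thus restricts to a regular datum on
every fixed locus at once.
\end{rmk}

\section{Equivariant Lagrangian Floer cohomology}\label{section: HF}

In this section we assume \ref{S'} and prove Theorem~\ref{thm: HF}. No
equivariant choices are made.

\subsection{Orientations and grading}\label{subsection: orientations}

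A relative spin structure assigns a free abelian group $o_\gamma$ of rank one to
each nondegenerate chord $\gamma$ of each Hamiltonian. It identifies the
orientations of $\det D_u$ with the isomorphisms
$o_{\gamma_+}\to o_{\gamma_-}$, compatibly with deformations and gluing
\cite[Section 8.1]{FO3}. Condition \ref{O} asks for isomorphisms
$g:o_\gamma\to o_{g\gamma}$ that form an action of $G$ and intertwine the
identifications for $u$ and $gu$. This is the action by signs used in
\cite[Section 3.6]{BH}. It exists whenever the $G$-action lifts to the relative
spin structure; compare \cite{CH,HLS2}.

We set $CF(v)=\bigoplus_\gamma o_\gamma\otimes R$, omitting the lines $o_\gamma$
if $\Bbbk=\F_2$. This module is $\Z/2$-graded if $\Bbbk=\Z$ and may be ungraded
if $\Bbbk=\F_2$. In either case we regard it as a periodic $\Z$-graded complex.
An invariant $\Z$-grading may be used instead when there is one.

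\subsection{Families of Floer data}

Following \cite[Section 10]{Pa}, equip the simplex
$\Delta^k=\{0\leq x_1\leq\dots\leq x_k\leq1\}$ with the flow
$\dot x_j=x_j(1-x_j)$. Vertex $j$ is the one with $j$ coordinates equal to $1$.
For $k\geq1$, the flow lines from vertex $0$ to vertex $k$, modulo translation,
compactify to a cube of dimension $k-1$. The facets of this cube consist of the
lines in a face that omits an intermediate vertex, and of the lines broken at an
intermediate vertex.

A {\em $k$-simplex} $\sigma$ is a smooth family of Floer data over $\Delta^k$
that is constant near the vertices. We write $v_0,\dots,v_k$ for its vertices,
$\bdry_j\sigma$ for the face that omits $v_j$, and $\sigma[i,j]$ for the face
spanned by $v_i,\dots,v_j$. Let $\mathcal M(\sigma)$ be the space of pairs
$(x,u)$, modulo translation, where $x$ is a flow line from vertex $0$ to vertex
$k$ and $u$ is a strip for the $s$-dependent datum $\sigma(x(s))$. Stationary
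strips are excluded if $k=0$. Call $\sigma$ {\em regular} if its vertices are
regular and these spaces are cut out transversely for $\sigma$ and all its faces.
Counting the isolated points of $\mathcal M(\sigma)$ with weights
$T^{\int u^*\omega}$ then defines a map
$$f_\sigma:CF(v_k)\to CF(v_0)$$
of degree $1-k$. For $k=0$ it is the differential, and for $k=1$ it is the
continuation map.

We use the standard non-equivariant theory of such families in the following
form. See \cite{HLS2} and \cite[Section 10]{Pa} for the construction and the
signs.

\begin{fact}\label{fact}
\begin{enumerate}
\item Regular data exist, and every family over $\bdry\Delta^k$ with regular
faces extends to a regular $k$-simplex.
\item With suitable orientations of the cubes, every regular $k$-simplex
satisfies
\begin{equation}\label{eqn: relation}
\sum_{j=1}^{k-1}(-1)^jf_{\bdry_j\sigma}
=\sum_{j=0}^k(-1)^jf_{\sigma[0,j]}\,f_{\sigma[j,k]} .
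\end{equation}
\item Continuation maps are quasi-isomorphisms.
\end{enumerate}
\end{fact}

Hypothesis \ref{S'} enters only through compactness. For fixed $\sigma$, the
energy is at most $\int u^*\omega$ plus a constant, so Gromov compactness applies
below each area level. A disk or sphere bubble lowers the index of the remaining
broken strip by at least $3$. By regularity, bubbles therefore do not occur in
moduli spaces of dimension at most $1$. Thus the counts converge in $R$, and the
ends of the one-dimensional spaces are the terms of \eqref{eqn: relation}.

\subsection{Chain complex}

Let $\mathcal D$ be the semisimplicial set of all regular simplices, and put
$$\CF(L_0,L_1)=\prod_{\sigma\in\mathcal D}CF(v_0(\sigma))[-\dim\sigma].$$
For an element $c$ of total degree $e$ and a $k$-simplex $\sigma$, define
$$(\mathbf dc)(\sigma)
=\sum_{j=0}^k(-1)^{j(e+1)}f_{\sigma[0,j]}\,c(\sigma[j,k])
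+(-1)^{e+1}\sum_{j=1}^k(-1)^jc(\bdry_j\sigma).$$
Write $\mathbf d=\mathbf f+\boldsymbol\delta$ for the two sums. The simplicial
identities give $\boldsymbol\delta^2=0$. By \eqref{eqn: relation},
$$(\mathbf f^2c)(\sigma)=\sum_{0<i<j\leq k}(-1)^{j(e+1)+i}
f_{\bdry_i(\sigma[0,j])}\,c(\sigma[j,k]).$$
The terms of $\boldsymbol\delta\mathbf fc$ in which the omitted vertex precedes
$v_j$ cancel this sum, and the other terms cancel $\mathbf f\boldsymbol\delta c$.
Hence $\mathbf d^2=0$.

The group $G$ acts on $\mathcal D$ by pushing data forward, and the isomorphisms
$g:CF(v)\to CF(gv)$ intertwine $f_\sigma$ and $f_{g\sigma}$. So
$(gc)(\sigma)=g\,c(g^{-1}\sigma)$ makes $\CF(L_0,L_1)$ a complex of
$R[G]$-modules.

\begin{lemma}\label{lemma: evaluation}
For every regular datum $v$, the map $\CF(L_0,L_1)\to CF(v)$, $c\mapsto c(v)$, is
a quasi-isomorphism. It is $G$-equivariant if $v$ is invariant.
\end{lemma}

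\begin{proof}
The formulas show that it is a chain map and that it is equivariant for invariant
$v$. Filter $\CF(L_0,L_1)$ by $\dim\sigma$, and give $CF(v)$ the one-step
filtration. Both filtrations are complete and exhaustive.

By Fact~\ref{fact}(2) and (3), the groups $H^\bullet(CF(v'))$ form a local system
on $\mathcal D$. The first page of the spectral sequence of $\CF(L_0,L_1)$ is, up
to sign, the cochain complex of $\mathcal D$ with these coefficients. By
Fact~\ref{fact}(1) and induction on dimension, the inclusion of $\mathcal D$ in
itself extends over the cone on $\mathcal D$, so $\mathcal D$ is contractible.
The second page is thus concentrated in the zeroth column, and evaluation at $v$
identifies it with $H^\bullet(CF(v))$. The lemma follows from the
Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{We}.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem~\ref{thm: HF}]
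Let $L_i'=\psi^i(L_i)$, where $\psi^0$ and $\psi^1$ are the endpoints of
equivariant Hamiltonian isotopies. Join them by a path $\psi^t$ generated by an
invariant Hamiltonian $F_t$, and transport the orientation data along the
isotopies. The assignment
$$(H_t,J_t)\mapsto(F_t+H_t\circ(\psi^t)^{-1},\,\psi^t_*J_t)$$
is an equivariant bijection between the regular simplices of the two pairs. The
substitution $u'(s,t)=\psi^t(u(s,t))$ identifies their moduli spaces, and
$$\int u'^*\omega=\int u^*\omega
+\int_0^1\big(F_t(\gamma'_+)-F_t(\gamma'_-)\big)\,dt .$$
So $\gamma\mapsto T^{-\int F_t(\gamma')dt}\,\gamma'$ induces an isomorphism
$\CF(L_0,L_1)\cong\CF(L_0',L_1')$ of complexes of $R[G]$-modules. This proves
(1).

Part (2) is Lemma~\ref{lemma: evaluation}. Since
$\op{Hom}_{R[G]}(P_\bullet,\cdot)$ preserves quasi-isomorphisms, (3) follows from
(2) and Theorem~\ref{thm: main}.
\end{proof}

\section{Examples}\label{section: examples}

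The three subsections prove the three parts of Theorem~\ref{thm: sharp}.

\subsection{The isotopy is necessary}

Let $M=T^3\times T^3$ with $2\pi$-periodic coordinates $(x,y)$ and
$\omega=\sum dx_j\wedge dy_j$. Let the generator $g$ of $G=\Z/2$ act on both
factors by $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$. Consider the invariant functions
\begin{align*}
f&=\sin x_1+\sin x_2+2\sin(x_1+x_2)+\cos x_3,\\
f'&=\cos x_1+\cos x_2+\cos x_3 .
\end{align*}
Let $L_0=\{y=0\}$, and let $L_1$ and $L_1'$ be the graphs of $\epsilon\,df$ and
$\epsilon\,df'$ for small $\epsilon>0$. They are equivariantly Hamiltonian
isotopic. Condition \ref{S} holds because $\pi_2(M,L_i)=0$, and \ref{E} holds by
Example~\ref{ex: E}(2).

The map $g$ preserves the orientation and the translation-invariant spin
structure of $T^3$. Lift it in the same way on both Lagrangians. The square of
the lift is then the same sign on both, so it acts trivially on orientation
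lines. This gives \ref{O}.

At a critical point of $f$ we have $\cos x_1=\cos x_2=-2\cos(x_1+x_2)$. The case
$x_2=-x_1$ is impossible, so $x_1=x_2$ and $\cos x_1=(-1\pm\sqrt{33})/8$. Also
$x_3\in\{0,\pi\}$. The Hessian has the nonzero eigenvalues $-\sin x_1$,
$\mp\sqrt{33}\sin x_1$ and $-\cos x_3$. So $L_0\cap L_1$ consists of eight
transverse points, all fixed by $g$.

The pair $(L_0,L_1')$ is a product of three pairs of curves in $T^2$. Take $H=0$
and the standard complex structure. In each factor the only nonconstant strips
are two embedded bigons with the same ends and the same area, and these are
regular \cite[Section 13a]{Se}. So this datum $v$ is invariant and regular, and
the differential of $CF(v)$ vanishes modulo $2$. Its generators are four fixed
points and two free orbits.

Suppose that a complex $C$ as in Theorem~\ref{thm: sharp}(1) were
quasi-isomorphic to $\CF(L_0,L_1)$. By Theorem~\ref{thm: HF} it would be
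quasi-isomorphic over $R[G]$ to $CF(v)$. Both are free over $R$, so this would
remain true modulo $2$. But modulo $2$, the element $g$ acts trivially on $C$ and
nontrivially on the cohomology of $CF(v)$. This contradiction proves
Theorem~\ref{thm: sharp}(1).

\begin{rmk}\label{rmk: BH}
This example satisfies the hypotheses of \cite{BH} and is $\Z$-graded. Take
$\Bbbk=\Z$. The ordinary Floer cohomology has rank $8$, so any complex on eight
generators that computes it has zero differential. In high degrees, a fixed
generator contributes $R/2$ to every second group $H_G^j$, and a free orbit
contributes nothing. For large $j$, the construction of \cite{BH} therefore gives
$$HF_G^j\oplus HF_G^{j+1}\cong(R/2)^8\ \text{ for }L_1,\qquad
HF_G^j\oplus HF_G^{j+1}\cong(R/2)^4\ \text{ for }L_1'.$$
So that construction is not invariant, even after inverting $T$. The step that
appears to fail is \cite[Lemma 4.1.4]{BH}. Its proof needs $g$ to preserve the
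coorientation of a codimension one map, and $g$ reverses it when it acts with
opposite signs on the two ends.
\end{rmk}

\subsection{Weak exactness is not enough}

\step{Step 1: The manifold.} Let $\widehat M=T^*T^3$, with base coordinates
$x_0\in\R/\pi\Z$ and $x_1,x_2\in\R/2\pi\Z$, and with
$\omega=\sum dx_j\wedge dy_j$. Write $z_j=x_j+iy_j$ for $j=1,2$. Let
$G=(\Z/2)^2$ be generated by $g_1,g_2$, where $g_j$ changes the sign of $z_j$.
Choose an odd $2\pi$-periodic function $b$ with $b'\leq\frac12$ and $b(x)=x/2$
near $0$. Then
$$Z=y_0\bdry_{y_0}+\sum_{j=1}^2\big(b(x_j)\bdry_{x_j}
+(1-b'(x_j))\,y_j\bdry_{y_j}\big)$$
is an invariant Liouville vector field, and $Z(|y|^2)\geq|y|^2$. Hence
$M=\{|y|\leq1\}$ is a Liouville domain.

\step{Step 2: The Lagrangians.} For small $\delta>0$, let
$$\Lambda=\big\{x_0=\theta,\ y_0=\tfrac12(r_1^2-r_2^2),\ z_1=r_1e^{i\theta},\
z_2=ir_2e^{-i\theta}\big\},$$
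where $\theta,r_1,r_2\in\R$ and $r_1^2+r_2^2\leq\delta$. This is an invariant
solid torus. The form $\iota_Z\omega$ vanishes on it and $Z$ is tangent to it. On
$\Lambda$, the vector $y$ vanishes only along the core circle $r_1=r_2=0$, so
$\delta'=\min_{\bdry\Lambda}|y|$ is positive.

Let $L_1$ be the part in $M$ of the forward flow-out of $\Lambda$ under $Z$. It
is a compact invariant exact Lagrangian with Legendrian boundary. It retracts
onto the core circle, and $|y|\geq\delta'$ on $L_1\setminus\Lambda$.

For sufficiently small $c>0$ let $L_0=\{y=(c,0,0)\}$. Since $\pi_2(M,L_0)=0$,
condition \ref{S} holds. The intersection $L_0\cap L_1$ consists of the two
points $p_\pm$ given by $\theta=0$, $r_1=\pm\sqrt{2c}$ and $r_2=0$. It is
transverse, because the $y$-components of $\bdry_\theta,\bdry_{r_1},\bdry_{r_2}$
are linearly independent there.

With respect to the cotangent fibers, both Lagrangians have zero Maslov class.
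For $L_1$ this holds because the rotations $e^{i\theta}$ and $e^{-i\theta}$
cancel. So chords have integer degrees, and the index of a strip is the
difference of the degrees of its ends. Each element of $G$ shifts all degrees by
a constant, which is zero since $G$ is finite.

\step{Step 3: The fixed locus.} Let $X=\{z_2=0\}\subset M$, a component of the
fixed locus of $g_2$. The pair $(L_0\cap X,L_1\cap X)$ satisfies \ref{S} in $X$.
The first Lagrangian is Hamiltonian isotopic in $X$ to the torus
$$\{y_0=c,\ y_1=3\sqrt c\,\cos x_1\}.$$
On this torus $|y|<\delta'$, so it could meet $L_1\cap X$ only in $\Lambda$, at
points with $|z_1|^2=2c$. For small $c$ it has no such points. Hence the Floer
cohomology of the pair in $X$ vanishes. We take $\Bbbk=\F_2$, so that $R$ is a
field.

\step{Step 4: The obstruction.} Let $U=U_+\sqcup U_-$ be an invariant union of
small balls about $p_\pm$; the two balls are exchanged by $g_1$. Suppose $(H,J)$
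is invariant and regular, with $H$ supported in $U$. By
Remark~\ref{rmk: restriction} it defines a Floer complex $(C,d)$ in $X$, which is
acyclic by Step 3.

All chords lie in $U$. The number of chords in $U_+\cap X$ is odd, by invariance
of the mod $2$ intersection number. Let $\overline C$ be their $R$-span and put
$\nu=1+g_1$. Then $\nu^2=0$, $C=\overline C\oplus\nu\overline C$, and
$d=d_0+\nu d_1$ for endomorphisms $d_0,d_1$ of $\overline C$. In other words, $C$
is the cone of the chain map $d_1$ of $(\overline C,d_0)$. Since $C$ is acyclic,
$d_1$ is invertible on $H(\overline C,d_0)$.

On the other hand, each strip counted by $d$ is nonstationary and regular in $M$,
so its index in $M$ is at least $1$. Thus $d_1$ strictly raises the degree from
Step 2 and is nilpotent. It follows that $H(\overline C,d_0)=0$, which is
impossible because $\dim\overline C$ is odd. This proves
Theorem~\ref{thm: sharp}(2).

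\subsection{A monotone example}

Let $M$ be the toric Fano manifold of lines in the bundle
$\mathcal O\oplus\mathcal O(-1)^{\oplus2}\to\C P^4$. Give it a monotone K\"ahler
form that is invariant under $U(5)\times U(2)$ and reversed by complex
conjugation. Let $L_0=L_1$ be the real locus, and let $G=\{\pm1\}$ act by scalars
on $\mathcal O(-1)^{\oplus2}$. The section $X=\mathbb P(\mathcal O)\cong\C P^4$
is a component of $M^G$. It has normal bundle $\mathcal O(-1)^{\oplus2}$, and
$L_i\cap X=\R P^4$.

The group $H_2(M)$ is generated by a line in a fiber and a line in $X$, and
$c_1=3$ on both. Doubling disks shows that $L_i$ is monotone with all Maslov
indices divisible by $3$, so \ref{S'} holds. By the Euler sequence, any surface
in $X$ with boundary on $\R P^4$ has normal Maslov index equal to $-\frac25$
times its Maslov index in $X$.

Suppose there were an invariant regular datum, and restrict it to $X$. For
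$\Bbbk=\F_2$, the Floer cohomology of $\R P^4$ with itself is nonzero \cite{Oh}.
It is a module over the quantum cohomology of $\C P^4$, in which the hyperplane
class is invertible. This class acts by counting the strips of index $2$ in $X$
that meet a generic hyperplane at an interior marked point; see \cite{BC}. The
matrix of these counts is therefore not nilpotent. So there are strips
$u_1,\dots,u_k$ of index $2$ in $X$ that join up to a closed cycle.

Their concatenation is an annulus of Maslov index $2k$ in $X$. The indices of the
operators $D^N_{u_j}$ add up to its normal Maslov index, which is negative. Hence
one of these operators is not surjective. This contradiction proves
Theorem~\ref{thm: sharp}(3).

\end{document}
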